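\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\def\ee{\mathbf{e}}
\def\ff{\mathbf{f}}
\def\gg{\mathbf{g}}
\def\mm{\mathbf{m}}
\def\pp{\mathbf{p}}
\def\qq{\mathbf{q}}
\def\vv{\mathbf{v}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}

\title{$F$-Matrices and Finiteness Properties\\ of Cluster Modular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that cluster modular groups need not be finitely generated, and that the finitely generated ones need not be finitely presented. More generally, the kernel of any homomorphism from a right-angled Artin group to a free abelian group is commensurable with the cluster modular group of a connected quiver. The main tool is a criterion, proved with $F$-matrices, which forces every cluster automorphism to preserve a prescribed set of mutable cluster variables.
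\end{abstract}

\section{Introduction}

A \emph{cluster algebra} \cite{fzi} is built from a family of \emph{seeds}, which are related to each other by \emph{mutations}. The symmetries of this family form the \emph{cluster modular group} of Fock and Goncharov \cite{fg}, also known as the group of \emph{direct cluster automorphisms} \cite{ass}. For a triangulated surface, it agrees with the mapping class group up to finite groups \cite{ass,bs}. Since mapping class groups are finitely presented, it is a basic problem to decide whether every cluster modular group is finitely presented, or at least finitely generated.

Let us describe the problem more concretely. Let $B$ be a skew-symmetric integer matrix, or equivalently a finite quiver without loops and $2$-cycles. A sequence of mutations and relabelings which brings $B$ back to itself transforms the initial seed as
\begin{gather*}
(\xx,B)\longmapsto(\varphi(\xx),B),
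\end{gather*}
where $\varphi$ is an automorphism of the field $\QQ(\xx)$. These automorphisms form the cluster modular group $\Gamma(B)$. If the mutation class of $B$ is finite, then $\Gamma(B)$ is a quotient of the fundamental group of a finite graph, so it is finitely generated. For most matrices, however, the mutation class is infinite.

The group $\Gamma(B)$ has been studied class by class. The acyclic case was treated in \cite{ass}, the case of rank three in \cite{fl}, and several classes of finite mutation type in \cite{gk,ish}. Braid group symmetries of Grassmannians were found in \cite{fr}, and the computation of generators is the subject of \cite{zz}. In another direction, Weyl groups act by cluster transformations \cite{gs,ilp}, and every Weyl group of a symmetrizable Kac--Moody algebra occurs as a \emph{subgroup} of a cluster modular group \cite{iio}. To our knowledge, both finite generation and finite presentability have remained open in general.

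In this paper, we answer both questions in the negative. We give a connected quiver with $14$ vertices whose cluster modular group is not finitely generated (Theorem~\ref{thm:example}). Our main result states that the kernel of any homomorphism from a right-angled Artin group to $\ZZ^d$ is commensurable with the \emph{whole} cluster modular group of an explicit connected quiver (Theorem~\ref{thm:main}). By the theorem of Bestvina and Brady \cite{bb}, it follows that for every $k\geq0$ some cluster modular group is of type $\mathrm{F}_k$ but not of type $\mathrm{F}_{k+1}$, and that some cluster modular group is of type $\mathrm{FP}_\infty$ but not finitely presented (Corollary~\ref{cor:finiteness}). None of these quivers has frozen vertices.

We start from a quiver whose cluster modular group is virtually a Coxeter group, and we add vertices in order to cut this group down to a stabilizer. This plan is modeled on Lesieutre's construction of a projective variety whose automorphism group is discrete and not finitely generated \cite{les}. The difficulty is that the added vertices are mutable, so that mutations at them might create new automorphisms. We exclude this with the \emph{$F$-matrices} of Fujiwara and Gyoda \cite{fuji}, which record the maximal degrees of the $F$-polynomials, and with the relations that accompany their duality between final-seed and initial-seed mutations. The two kinds of mutations also divide the rest of the work. Initial-seed mutations lower the degrees of cluster variables and thereby bound the group from above, while final-seed mutations compute the stabilizer.

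The paper is arranged as follows. In Section~\ref{section2}, we recall the $G$- and $F$-matrices and prove that, under two conditions on gradings, the added vertices behave as if they were frozen. In Section~\ref{section3}, we determine the cluster modular groups of doubled matrices and of their extensions up to finite index, and we give the example with $14$ vertices. In Section~\ref{section4}, we prove the main theorem and deduce the finiteness properties.

\section{Cluster modular groups and $F$-matrices}\label{section2}

\subsection{Seeds and cluster modular groups}

We begin by fixing the notation, which follows \cite{fziv}. All cluster patterns are without coefficients, and all exchange matrices are skew-symmetric. We write $[b]_+=\max(b,0)$, and $\ee_k$ denotes a standard basis vector.

Let $N$ be a finite set. A \emph{labeled seed} is a pair $(\xx,B)$, where $\xx=(x_k)_{k\in N}$ is a free generating set of a field of rational functions over $\QQ$, and $B=(b_{kl})_{k,l\in N}$ is a skew-symmetric integer matrix. The \emph{mutation} $\mu_k$ replaces $x_k$ with
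\begin{gather*}
x'_k=\frac{P_k}{x_k},\qquad P_k=\prod_{l\in N}x_l^{[b_{lk}]_+}+\prod_{l\in N}x_l^{[-b_{lk}]_+},
\end{gather*}
and it replaces $B$ with the matrix given by
\begin{gather}\label{eq:matrix-mutation}
b'_{ij}=\begin{cases}-b_{ij}&\text{if $k\in\{i,j\}$,}\\
b_{ij}+\frac12\big(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|\big)&\text{otherwise.}\end{cases}
\end{gather}
Let $\TT$ be the regular tree whose edges at each vertex are labeled by $N$. Placing $(\xx,B)$ at a vertex $t_0$ and mutating along the edges, we obtain labeled seeds $(\xx_t,B_t)$ for $t\in\TT$. The entries $x_{j;t}$ of the clusters $\xx_t$ are the \emph{cluster variables}. They are Laurent polynomials over $\ZZ$ in every cluster \cite{fzi}. A \emph{cluster monomial} is a monomial $\xx_t^{\vv}$ with $\vv\in\ZZ^N_{\geq0}$. By a \emph{seed of $B$} we mean any $(\xx_t,B_t)$, possibly relabeled by a permutation of $N$.

\begin{Definition}[\cite{ass,fg}]
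The \emph{cluster modular group} $\Gamma(B)$ is the group of automorphisms $\varphi$ of $\QQ(\xx)$ such that $(\varphi(\xx),B)$ is a seed of $B$.
\end{Definition}

Field automorphisms commute with mutations, so $\Gamma(B)$ permutes the seeds and the cluster variables.

For $I\subset N$, we denote by $B_I$ the principal submatrix of $B$ on $I$, and by $\vv|_I$ the restriction of a tuple $\vv$ to $I$. An \emph{$I$-sequence} is a sequence of mutations in directions belonging to $I$ and of permutations of $I$. Let $\TT_I\subset\TT$ consist of the vertices joined to $t_0$ by a path with labels in $I$.

\begin{Theorem}[\cite{cklp,nak11,nak21}]\label{thm:synchro}\quad
\begin{enumerate}
\item[$(1)$] Two seeds of $B$ with the same set of cluster variables differ by a relabeling.
\item[$(2)$] If two $I$-sequences give the same labeled seed when applied to $(\xx|_I,B_I)$, then they give the same labeled seed when applied to $(\xx,B)$.
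\end{enumerate}
\end{Theorem}

The next observation is standard in the theory of upper bounds \cite{bfz}.

\begin{Lemma}\label{lem:divisible}
Let $u$ be a cluster variable, and suppose that the lowest power of $x_k$ in $u$ is $x_k^{-d}$ with $d>0$. Then, the coefficient of $x_k^{-d}$ in $u$ is divisible by $P_k^d$. In particular, if a cluster variable equals $\xx^{\vv}$ with $\vv\in\ZZ^N$, then $\vv\geq0$.
\end{Lemma}

\begin{proof}
Write $u=\sum_a u_ax_k^a$, where the $u_a$ do not involve $x_k$. After the substitution $x_k=P_k/x'_k$, the coefficient of $(x'_k)^d$ is $u_{-d}P_k^{-d}$, and it must be a Laurent polynomial. The last assertion holds because $P_k$ is not a unit of $\ZZ[\xx^{\pm1}]$.
\end{proof}

\subsection{$G$-matrices and $F$-matrices}

Let $\gg^{B;t_0}_{j;t}$ and $F^{B;t_0}_{j;t}(\yy)$ be the $\gg$-vectors and the $F$-polynomials of \cite{fziv}. They satisfy the separation formula
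\begin{gather}\label{eq:separation}
x_{j;t}=\xx^{\gg^{B;t_0}_{j;t}}\,F^{B;t_0}_{j;t}(\hat\yy),\qquad \hat y_k=\prod_{l\in N}x_l^{b_{lk}}.
\end{gather}
The \emph{$G$-matrix} $G^{B;t_0}_t=(g_{kj;t})$ has the $\gg$-vectors as its columns, and the $\gg$-vector of the cluster monomial $\xx_t^{\vv}$ is $G^{B;t_0}_t\vv$. The \emph{$F$-matrix} $F^{B;t_0}_t=(f_{kj;t})$ is defined by letting $f_{kj;t}$ be the degree of $F^{B;t_0}_{j;t}(\yy)$ in $y_k$ \cite[Definition~2.6]{fuji}. We use the following known facts.

\begin{Theorem}\label{thm:known}\quad
\begin{enumerate}
\item[$(1)$] {\rm\cite{dwz,ls}} Every $F$-polynomial has nonnegative coefficients and constant term $1$.
\item[$(2)$] {\rm\cite{dwz}} Cluster monomials with the same $\gg$-vector are equal.
\item[$(3)$] {\rm\cite{dwz,nz}} When the initial vertex is moved along the edge labeled $k$, the $\gg$-vector of a cluster monomial changes by
\begin{gather}\label{eq:g-initial}
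g'_k=-g_k,\qquad g'_i=g_i+[b_{ik}]_+g_k+b_{ik}[-g_k]_+\quad(i\neq k).
\end{gather}
\item[$(4)$] {\rm(Enough $g$-pairs property \cite{cl})} For any $I\subset N$ and $t\in\TT$, there is $t'\in\TT_I$ with the following property. For each $j\in N$, there is $\vv\in\ZZ^N_{\geq0}$ supported on $I$ such that
\begin{gather}\label{eq:g-pair}
\gg^{B;t_0}_{j;t}\big|_I=\big(G^{B;t_0}_{t'}\vv\big)\big|_I.
\end{gather}
\end{enumerate}
\end{Theorem}

The results of Fujiwara and Gyoda enter in the following form.

\begin{Proposition}[\cite{fuji}]\label{pr:F}
For any $t_0,t\in\TT$, we have
\begin{gather}
G^{-B;t_0}_t=G^{B;t_0}_t+BF^{B;t_0}_t,\label{eq:G+BF}\\
\big(F^{B;t_0}_t\big)^T=F^{B_t;t}_{t_0},\label{eq:self-dual}\\
f_{kj;t}\geq-g_{kj;t}\qquad(j,k\in N).\label{eq:f>-g}
\end{gather}
\end{Proposition}

\begin{proof}
Equality \eqref{eq:G+BF} is contained in \cite[Theorem~2.8]{fuji}, which also states that the $F$-matrices for $B$ and $-B$ agree. Since $B_t^T=-B_t$, the self-duality \cite[Theorem~3.10]{fuji} then gives \eqref{eq:self-dual}. Next, substitute $y_k=s^{-1}$ and $y_l=s^{[-b_{kl}]_+}$ $(l\neq k)$ in $F^{B;t_0}_{j;t}(\yy)$. By \cite[Theorem~3.7]{fuji}, the lowest exponent of $s$ in the result is $-[-g_{kj;t}]_+$. This exponent is at least $-f_{kj;t}$, and \eqref{eq:f>-g} follows.
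\end{proof}

The next proposition is a theorem of Cao and Li \cite{cl}. We derive it from the self-duality, because the same mechanism is used in the next subsection.

\begin{Proposition}\label{pr:connected}
Let $N=I\sqcup Z$. If $\xx_t$ contains $x_z$ for all $z\in Z$, then $(\xx_t,B_t)$ is a relabeling of $(\xx_{t'},B_{t'})$ for some $t'\in\TT_I$.
\end{Proposition}

\begin{proof}
Take $t'$ as in Theorem~\ref{thm:known}(4). For $k\in I$, the $I$-coordinates of the new vector in \eqref{eq:g-initial} depend only on the $I$-coordinates of the old one. Hence \eqref{eq:g-pair} remains true while the initial vertex moves from $t_0$ to $t'$. It follows that the rows of $G^{B_{t'};t'}_t$ indexed by $I$ are nonnegative.

Let $z\in Z$. Since $x_{z;t'}=x_z$ belongs to $\xx_t$, its $F$-polynomial with respect to $t$ is $1$ by \eqref{eq:separation} and Theorem~\ref{thm:known}(1). Thus the $z$th column of $F^{B_t;t}_{t'}$ is zero. By \eqref{eq:self-dual}, the $z$th row of $F^{B_{t'};t'}_t$ is zero, and by \eqref{eq:f>-g}, the $z$th row of $G^{B_{t'};t'}_t$ is nonnegative.

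By Theorem~\ref{thm:known}(2), the entries of $\xx_t$ are therefore monomials in $\xx_{t'}$, with the nonnegative exponent matrix $G^{B_{t'};t'}_t$. This matrix is invertible over $\ZZ$, since $\xx_t$ generates the field. Its inverse is nonnegative by Lemma~\ref{lem:divisible} applied at $t$. Hence it is a permutation matrix, and we conclude by Theorem~\ref{thm:synchro}(1).
\end{proof}

\subsection{Gradings and freezing}

A \emph{grading} of $B$ is a vector $\kappa\in\ZZ^N$ with $B\kappa=0$ (see \cite{gra}). We set $\deg_\kappa x_k=\kappa_k$. Then $\deg_\kappa\hat y_k=0$, so by \eqref{eq:separation} every cluster variable is homogeneous, and
\begin{gather}\label{eq:degree}
\deg_\kappa x_{j;t}=\kappa\cdot\gg^{B;t_0}_{j;t}.
\end{gather}
Since all exchange relations are homogeneous, the degrees of the entries of $\xx_t$ form a grading of $B_t$. In particular, for $\varphi\in\Gamma(B)$, the vector $\varphi^*\kappa=(\deg_\kappa\varphi(x_k))_{k\in N}$ is again a grading of $B$. It satisfies $\deg_{\varphi^*\kappa}u=\deg_\kappa\varphi(u)$ for every cluster variable $u$.

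For $N=I\sqcup Z$, let $\Gamma_Z(B)$ be the subgroup of $\Gamma(B)$ which fixes $x_z$ for all $z\in Z$.

\begin{Theorem}\label{thm:freezing}
Let $N=I\sqcup Z$, and assume the following conditions:
\begin{enumerate}
\item[$(i)$] If $\vv\in\ZZ^N$ and $(B\vv)|_I=0$, then $\vv|_Z=0$.
\item[$(ii)$] There is a grading $\kappa$ of $B$ with $\kappa|_Z=0$ such that every cluster variable of $B_I$ has positive degree with respect to $\kappa|_I$.
\end{enumerate}
Then, every element of $\Gamma(B)$ permutes the set $\{x_z\mid z\in Z\}$. In particular, $\Gamma_Z(B)$ has finite index in $\Gamma(B)$.
\end{Theorem}

\begin{proof}
Let $\varphi\in\Gamma(B)$ and $z\in Z$, and write $\varphi(x_z)=x_{j;t}$. By $(i)$, every grading of $B$ vanishes on $Z$. Applying this to $\varphi^*\kappa$, we get $\deg_\kappa x_{j;t}=0$.

Take $t'$ and $\vv$ as in \eqref{eq:g-pair}. Since $\kappa$ is supported on $I$, formula \eqref{eq:degree} gives
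\begin{gather*}
0=\deg_\kappa x_{j;t}=\sum_{i\in I}v_i\deg_\kappa x_{i;t'}.
\end{gather*}
For $i\in I$, setting the variables indexed by $Z$ equal to $1$ turns $x_{i;t'}$ into a cluster variable of $B_I$ of the same degree. Hence $\vv=0$ by $(ii)$, that is, $\gg^{B;t_0}_{j;t}|_I=0$. The initial seed $(\xx,-B)$ has the same cluster variables and the same gradings as $(\xx,B)$, so the same argument gives $\gg^{-B;t_0}_{j;t}|_I=0$.

Let $\ff$ be the $j$th column of $F^{B;t_0}_t$. By \eqref{eq:G+BF}, we now have $(B\ff)|_I=0$, and so $\ff|_Z=0$ by $(i)$. By \eqref{eq:f>-g}, the vector $\gg^{B;t_0}_{j;t}$ is nonnegative on $Z$. Theorem~\ref{thm:known}(2) shows that $\varphi(x_z)$ is a monomial in $\xx|_Z$ with nonnegative exponents.

The same holds for $\varphi^{-1}$. The two exponent matrices are nonnegative integer matrices inverse to each other, and therefore they are permutation matrices.
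\end{proof}

\begin{Proposition}\label{pr:restriction}
Let $N=I\sqcup Z$. For $\varphi\in\Gamma_Z(B)$, the seed $(\varphi(\xx),B)$ is obtained from $(\xx,B)$ by an $I$-sequence. Setting $x_z=1$ for all $z\in Z$ defines an injective homomorphism
\begin{gather*}
\Gamma_Z(B)\longrightarrow\Gamma(B_I),\qquad\varphi\longmapsto\overline\varphi.
\end{gather*}
\end{Proposition}

\begin{proof}
The first assertion follows from Proposition~\ref{pr:connected}. Indeed, the relabeling obtained there fixes $Z$ pointwise, because $\varphi(x_z)=x_z$. The same $I$-sequence takes $(\xx|_I,B_I)$ to the specialization of $(\varphi(\xx)|_I,B_I)$, and this defines $\overline\varphi\in\Gamma(B_I)$. The specialization is compatible with the composition of subtraction-free expressions, so the map is a homomorphism. It is injective by Theorem~\ref{thm:synchro}(2).
\end{proof}

\section{Doubled matrices and their extensions}\label{section3}

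\subsection{Initial-seed mutations for doubled matrices}\label{section3.1}

In this subsection, we introduce the matrices which will play the role of $B_I$.

\begin{Definition}
Let $S$ be a finite set. A skew-symmetric integer matrix $A=(a_{ij})_{i,j\in S}$ is \emph{admissible} if $\det A\neq0$ and every nonzero entry satisfies $|a_{ij}|\geq3$. The \emph{diagram} of $A$ is the graph on $S$ with an edge $\{i,j\}$ whenever $a_{ij}\neq0$. The \emph{double} of $A$ is the matrix $D(A)$ indexed by $I=S\times\{+,-\}$ with entries
\begin{gather*}
b_{(i,\varepsilon),(j,\eta)}=\varepsilon\eta\,a_{ij}.
\end{gather*}
\end{Definition}

We fix an admissible matrix $A$. Its diagram has no isolated vertices, since $\det A\neq0$. Let $K=(2\delta_{ij}-|a_{ij}|)_{i,j\in S}$, and let
\begin{gather*}
W=\big\langle s_i\ (i\in S)\ \big|\ s_i^2=1,\ s_is_j=s_js_i\text{ if }a_{ij}=0\big\rangle.
\end{gather*}
This right-angled Coxeter group is the Weyl group of the generalized Cartan matrix $K$ \cite[Proposition~3.13]{kac}. It acts on the dual $\RR^S$ of the root space by
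\begin{gather}\label{eq:reflection}
s_i\mm=\mm-m_iK\ee_i.
\end{gather}
Every $w\neq1$ sends some simple root to a negative root \cite[Lemma~3.11]{kac}. Thus we have the following fact.

\begin{Lemma}\label{lem:tits}
A vector in $\RR^S$ whose entries are all positive has trivial stabilizer in $W$.
\end{Lemma}

Since $A$ is invertible, the gradings of $D(A)$ are exactly the vectors with $\kappa_{(i,+)}=\kappa_{(i,-)}$ for all $i$. We identify them with the elements of $\ZZ^S$. Thus a cluster variable $u$ is homogeneous in each pair $x_{i,+},x_{i,-}$, say of degree $m_i(u)$, and $\deg_\kappa u=\kappa\cdot\mm(u)$, where $\mm(u)=(m_i(u))_{i\in S}$.

The indices $(i,+)$ and $(i,-)$ have opposite rows, so they have the same exchange polynomial, which we denote by $P_i$. For each $j$, one monomial of $P_i$ contains $x_{j,+}^{|a_{ij}|}$ and the other contains $x_{j,-}^{|a_{ij}|}$. We set
\begin{gather*}
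h_i=\frac{P_i}{x_{i,+}x_{i,-}},\qquad\text{so that}\qquad\mm(h_i)=-K\ee_i.
\end{gather*}
Let $\rho_i$ be the $I$-sequence which mutates at $(i,+)$ and at $(i,-)$, and then exchanges these two labels. The next proposition is a special case of the Weyl group actions of \cite{iio}, and we verify it directly.

\begin{Proposition}\label{pr:weyl}
The sequence $\rho_i$ preserves $D(A)$. Sending $s_i$ to the resulting automorphism embeds $W$ in $\Gamma(D(A))$, and for any cluster variable $u$ we have
\begin{gather}\label{eq:initial-seed}
s_i(u)=u\,h_i^{m_i(u)}.
\end{gather}
\end{Proposition}

\begin{proof}
The contributions of the two mutations to the second case of \eqref{eq:matrix-mutation} cancel. The two rows indexed by $(i,\pm)$ change sign, and the relabeling undoes this. Hence $\rho_i$ preserves $D(A)$. It replaces $x_{i,\pm}$ with $P_i/x_{i,\mp}=x_{i,\pm}h_i$, which gives \eqref{eq:initial-seed} for every Laurent polynomial $u$ that is homogeneous in each pair. In particular, $s_i(h_i)=h_i^{-1}$, and $s_i(h_j)=h_j$ if $i\neq j$ and $a_{ij}=0$. The relations of $W$ follow. By \eqref{eq:initial-seed}, the degrees $\mm(u)$ transform according to \eqref{eq:reflection}. Applying Lemma~\ref{lem:tits} to $\mm\big(\prod_ix_{i,+}\big)$, we obtain the injectivity.
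\end{proof}

In the terminology of \cite{fuji}, the substitution \eqref{eq:initial-seed} is the composite of two initial-seed mutations and a relabeling. We measure its effect by degrees. For a nonzero Laurent polynomial $u$, let the \emph{width} $\omega_j(u)$ be the difference between the highest and the lowest exponent of $x_{j,+}$ in $u$. Widths are additive under products, and $\omega_j(h_i)=\omega_j(P_i)=|a_{ij}|$.

\begin{Lemma}\label{lem:descent}
For any cluster variable $u$, the vector $\mm(u)$ is a nonnegative integer combination of the vectors $\ee_i$ and $\mm(h_i)$ $(i\in S)$.
\end{Lemma}

\begin{proof}
We use induction on $\sum_j\omega_j(u)$. If $\mm(u)\geq0$, there is nothing to prove. If $m_i(u)<0$, then $u=s_i(u)h_i^{|m_i(u)|}$ by \eqref{eq:initial-seed}. The cluster variable $s_i(u)$ has a smaller total width, and the assertion follows.
\end{proof}

Let $\kappa^0\in\ZZ^S_{>0}$ be the grading such that $\kappa^0_i$ is the number of neighbors of $i$ in the diagram.

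\begin{Lemma}\label{lem:positive}
Every cluster variable of $D(A)$ has positive $\kappa^0$-degree, and there are only finitely many cluster variables of each $\kappa^0$-degree.
\end{Lemma}

\begin{proof}
Let $u$ be a cluster variable. We write $m_i=m_i(u)$ and $\omega_i=\omega_i(u)$, and we let $-d_{i,\pm}$ be the lowest exponent of $x_{i,\pm}$ in $u$. By homogeneity, the highest exponent of $x_{i,+}$ is $m_i+d_{i,-}$. Hence
\begin{gather}\label{eq:width}
\omega_i=m_i+d_{i,+}+d_{i,-}.
\end{gather}
For any edge $\{i,j\}$ of the diagram, we have
\begin{gather}\label{eq:width-d}
\omega_j\geq3d_{i,\pm}.
\end{gather}
Indeed, this is trivial if $d_{i,\pm}\leq0$. Otherwise, by Lemma~\ref{lem:divisible}, a nonzero partial sum of the terms of $u$ is divisible by $P_i^{d_{i,\pm}}$, so that $\omega_j\geq|a_{ij}|d_{i,\pm}$.

By \eqref{eq:width} and \eqref{eq:width-d}, we get $2\omega_j\geq3(\omega_i-m_i)$. Adding the same inequality with $i$ and $j$ interchanged, we obtain $\omega_i+\omega_j\leq3(m_i+m_j)$. Summing over all edges gives
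\begin{gather*}
\sum_{j\in S}\kappa^0_j\omega_j\leq3\deg_{\kappa^0}u.
\end{gather*}
Together with \eqref{eq:width-d}, this shows that every exponent in $u$ is at least $-\deg_{\kappa^0}u$.

If $\deg_{\kappa^0}u\leq0$, then $u$ is a polynomial of nonpositive degree in variables of positive degree. Hence it is constant, which is impossible. If the degree is fixed, then the exponents are bounded below, and so they are also bounded above. The $\gg$-vector of $u$ is one of its exponent vectors by \eqref{eq:separation} and Theorem~\ref{thm:known}(1), and it determines $u$ by Theorem~\ref{thm:known}(2). This proves the finiteness.
\end{proof}

\begin{Theorem}\label{thm:double}
If $A$ is admissible, then $W$ has finite index in $\Gamma(D(A))$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:positive}, the entries of $\varphi^*\kappa^0$ are positive integers for every $\varphi\in\Gamma(D(A))$. We call $\varphi$ \emph{reduced} if the sum of these entries is minimal among the elements of $\varphi W$. Every coset contains a reduced element, so it suffices to show that there are finitely many reduced elements.

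Let $\varphi$ be reduced, and put $\kappa=\varphi^*\kappa^0$. By \eqref{eq:initial-seed}, we have
\begin{gather*}
(\varphi s_i)^*\kappa^0=\kappa+\big(\kappa\cdot\mm(h_i)\big)\ee_i.
\end{gather*}
Hence $\kappa$ pairs nonnegatively with every vector of the finite set $\Omega=\{\ee_i,\mm(h_i)\mid i\in S\}$.

Consider the cluster formed by $u_k=\varphi^{-1}(x_k)$ $(k\in I)$. We have $\kappa\cdot\mm(u_k)=\deg_{\kappa^0}x_k\leq|S|$. Express each $\mm(u_k)$ as in Lemma~\ref{lem:descent}, and let $\Omega'\subset\Omega$ be the set of vectors which occur with a positive coefficient for some $k$. Then
\begin{gather}\label{eq:bounded}
\kappa\cdot\vv\in\{0,1,\dots,|S|\}\qquad\text{for all }\vv\in\Omega'.
\end{gather}
A grading which gives degree zero to a whole cluster is zero, by the Laurent phenomenon. Thus the vectors $\mm(u_k)$ span $\QQ^S$, and so does $\Omega'$. Therefore $\kappa$ is determined by $\Omega'$ and the values in \eqref{eq:bounded}, and there are only finitely many possibilities for $\kappa$.

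Finally, if $\varphi^*\kappa^0=\psi^*\kappa^0$, then $\varphi\psi^{-1}$ sends each $x_k$ to a cluster variable of the same $\kappa^0$-degree. By Lemma~\ref{lem:positive}, only finitely many automorphisms have this property.
\end{proof}

\subsection{Final-seed mutations for extensions}

We keep the notation of Section~\ref{section3.1}. An \emph{extension} of $D(A)$ is a skew-symmetric integer matrix $B$ indexed by a finite set $I\sqcup Z$ such that $B_I=D(A)$. We encode its rows by the vectors $\pp^z,\qq^z\in\QQ^S$ defined by
\begin{gather*}
b_{z,(i,\pm)}=p^z_i\pm q^z_i\qquad(z\in Z,\ i\in S).
\end{gather*}
The sequence $\rho_i$ takes extensions to extensions. It is an involution, and it commutes with $\rho_j$ if $a_{ij}=0$, because mutations at pairwise nonadjacent vertices commute. Thus we obtain a right action of $W$ on the extensions and on their labeled seeds, in which $s_i$ acts as $\rho_i$. We set
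\begin{gather*}
W_B=\{w\in W\mid B\cdot w=B\}.
\end{gather*}

\begin{Lemma}\label{lem:final}
Let $B$ be an extension of $D(A)$. Passing from $B$ to $B\cdot s_i$ has the following effect:
\begin{enumerate}
\item[$(1)$] The vector $\pp^z$ is replaced with $s_i\pp^z$, as in \eqref{eq:reflection}.
\item[$(2)$] If $p^z_iq^z_i=0$, then $\qq^z$ does not change.
\item[$(3)$] If $p^z_iq^z_i=p^{z'}_iq^{z'}_i=0$, then the entry $b_{zz'}$ increases by
\begin{gather}\label{eq:corner}
p^z_i\big(|p^{z'}_i|+|q^{z'}_i|\big)-p^{z'}_i\big(|p^z_i|+|q^z_i|\big).
\end{gather}
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\beta_\pm=b_{z,(i,\pm)}$ and $\beta'_\pm=b_{z',(i,\pm)}$. The pair $(\beta_+,\beta_-)$ becomes $(-\beta_-,-\beta_+)$, so $p^z_i$ changes sign and $q^z_i$ is unchanged. By \eqref{eq:matrix-mutation}, for $j\neq i$, the entries $b_{z,(j,\eta)}$ and $b_{zz'}$ increase by
\begin{gather*}
|a_{ij}|\frac{\beta_++\beta_-}2+\eta a_{ij}\frac{|\beta_+|-|\beta_-|}2
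\qquad\text{and}\qquad
\frac12\sum_{\varepsilon=\pm}\big(\beta_\varepsilon|\beta'_\varepsilon|-|\beta_\varepsilon|\beta'_\varepsilon\big),
\end{gather*}
respectively. This proves (1). If $p^z_iq^z_i=0$, then $|\beta_+|=|\beta_-|=|p^z_i|+|q^z_i|$, and (2) and (3) follow.
\end{proof}

\begin{Remark}
The sum of the terms \eqref{eq:corner} along a mutation sequence is the analogue of the lower right block of the principal extension, computed in the proof of \cite[Proposition~4.1]{fuji}. That block vanishes by sign-coherence. Our rows are not sign-coherent, and in Section~\ref{section4} this block will record a prescribed homomorphism to $\ZZ^d$.
\end{Remark}

Combining the results so far, we can compute $\Gamma(B)$ up to finite index.

\begin{Theorem}\label{thm:extension}
Let $A$ be admissible, and let $B$ be an extension of $D(A)$. Suppose that the vectors $\pp^z$ $(z\in Z)$ are linearly independent and orthogonal to $\kappa^0$. Then, $\Gamma(B)$ has a subgroup of finite index which is isomorphic to $W_B$.
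\end{Theorem}

\begin{proof}
For $\vv\in\ZZ^{I\sqcup Z}$, we have
\begin{gather*}
(B\vv)_{(i,+)}+(B\vv)_{(i,-)}=-2\sum_{z\in Z}v_zp^z_i.
\end{gather*}
Hence the linear independence gives condition $(i)$ of Theorem~\ref{thm:freezing}. By the orthogonality, $\kappa^0$ extended by zero is a grading of $B$, and it satisfies condition $(ii)$ by Lemma~\ref{lem:positive}. Thus $\Gamma_Z(B)$ has finite index in $\Gamma(B)$. By Proposition~\ref{pr:restriction} and Theorem~\ref{thm:double}, the subgroup
\begin{gather*}
\Gamma'=\{\varphi\in\Gamma_Z(B)\mid\overline\varphi\in W\}
\end{gather*}
also has finite index, and it embeds in $W$.

Let us show that its image is $W_B$. If $w\in W_B$, then $(\xx,B)\cdot w=(\varphi(\xx),B)$ defines $\varphi\in\Gamma_Z(B)$ with $\overline\varphi=w$. Conversely, let $\varphi\in\Gamma'$ and $\overline\varphi=w$. An $I$-sequence for $\varphi$ and an $I$-sequence for $w$ have the same effect on $(\xx|_I,D(A))$. By Theorem~\ref{thm:synchro}(2), we have $(\xx,B)\cdot w=(\varphi(\xx),B)$, and hence $w\in W_B$.
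\end{proof}

To identify $W_B$, we use a symmetry of the diagram. A \emph{folding} of $A$ is an involution $\sigma$ of $S$ such that $|a_{\sigma(i)\sigma(j)}|=|a_{ij}|$ and $a_{i\sigma(i)}=0$ for all $i,j$. It acts on $W$ and on $\RR^S$. We call $\vv\in\RR^S$ \emph{odd} if $\sigma\vv=-\vv$. Since $\kappa^0$ is fixed by $\sigma$, every odd vector is orthogonal to $\kappa^0$.

By the theorem on fixed subgroups of Coxeter groups \cite{muh}, the fixed subgroup $W^\sigma$ is the right-angled Coxeter group with generators
\begin{gather*}
r_O=\prod_{i\in O}s_i\qquad(O\text{ a $\sigma$-orbit}),
\end{gather*}
in which $r_O$ and $r_{O'}$ commute exactly when no edge of the diagram joins $O$ to $O'$.

\begin{Lemma}\label{lem:folding}
Let $\sigma$ be a folding of an admissible matrix $A$.
\begin{enumerate}
\item[$(1)$] If $w\in W$ fixes $K\vv$ for every odd vector $\vv$, then $w\in W^\sigma$.
\item[$(2)$] Let $B$ be an extension such that $\pp^z$ and $\pp^{z'}$ are odd and $\qq^z=\qq^{z'}=0$. Then, the action of $W^\sigma$ preserves these conditions and the entry $b_{zz'}$.
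\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The subspace $E=K\RR^S$ carries the nondegenerate symmetric form $(K\vv,K\vv')=\vv^TK\vv'$. Both $W$ and $\sigma$ preserve $E$ and this form. The $(-1)$-eigenspace $E^-$ of $\sigma$ on $E$ consists of the vectors $K\vv$ with $\vv$ odd, and the $(+1)$-eigenspace is its orthogonal complement. Since $w$ fixes $E^-$ pointwise, it preserves both eigenspaces, and so it commutes with $\sigma$ on $E$. Thus $w^{-1}\sigma(w)\in W$ acts trivially on $E$. The vector $-K(1,\dots,1)^T\in E$ has entries $\sum_j|a_{ij}|-2>0$. By Lemma~\ref{lem:tits}, we get $\sigma(w)=w$.

(2) The conditions are preserved by Lemma~\ref{lem:final}(1) and (2). Consider the effect of $r_O$ on $b_{zz'}$. If $O=\{i\}$, then $p^z_i=p^{z'}_i=0$, and \eqref{eq:corner} vanishes. If $O=\{i,\sigma(i)\}$ has two elements, then $s_i$ does not change the coordinates indexed by $\sigma(i)$. Hence the two contributions \eqref{eq:corner} are negatives of each other.
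\end{proof}

\subsection{Example}

We now give a cluster modular group which is not finitely generated. Let $S=\{0,1,2,3,1',2'\}$, and consider the tree
\begin{gather*}
\begin{array}{ccccccccc}
&&&&3&&&&\\
&&&&|&&&&\\
2&-&1&-&0&-&1'&-&2'
\end{array}
\end{gather*}
with any orientation. We set $a_{ij}=-a_{ji}=3$ for each oriented edge $i\to j$, and $a_{ij}=0$ for all other pairs. The tree has a unique perfect matching, so $\det A=3^6$ and $A$ is admissible. Let $B$ be the extension of $D(A)$ with $Z=\{z_1,z_2\}$ and
\begin{gather*}
\pp^{z_1}=\ee_1-\ee_{1'},\qquad\pp^{z_2}=\ee_2-\ee_{2'},\qquad\qq^{z_1}=\qq^{z_2}=0,\qquad b_{z_1z_2}=0.
\end{gather*}
The quiver of $B$ is connected and has $14$ vertices. Each edge $i\to j$ contributes a cycle of triple arrows
\begin{gather*}
(i,+)\to(j,+)\to(i,-)\to(j,-)\to(i,+),
\end{gather*}
and the remaining arrows are the single arrows $(a',\pm)\to z_a\to(a,\pm)$ for $a=1,2$.

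\begin{Theorem}\label{thm:example}
The cluster modular group of this quiver is not finitely generated.
\end{Theorem}

\begin{proof}
Let $\sigma$ be the folding which exchanges $1$ with $1'$ and $2$ with $2'$. The vectors $\pp^{z_1}$ and $\pp^{z_2}$ form a basis of the space of odd vectors. Hence Theorem~\ref{thm:extension} applies, and it suffices to show that $W_B$ is not finitely generated. By Lemmas~\ref{lem:final}(1) and~\ref{lem:folding}, the group $W_B$ is the kernel of the action of $W^\sigma$ on the odd vectors.

The group $W^\sigma$ is generated by the involutions $r_0=s_0$, $r_1=s_1s_{1'}$, $r_2=s_2s_{2'}$ and $r_3=s_3$. Its other defining relations are
\begin{gather*}
r_0r_2=r_2r_0,\qquad r_3r_1=r_1r_3,\qquad r_3r_2=r_2r_3.
\end{gather*}
The generators $r_0$ and $r_3$ act trivially on the odd vectors. In the coordinates $(p_1,p_2)$, the other two act by
\begin{gather*}
r_1(p_1,p_2)=(-p_1,\,p_2+3p_1),\qquad r_2(p_1,p_2)=(p_1+3p_2,\,-p_2).
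\end{gather*}
This is a faithful action of the infinite dihedral group $\Delta=\langle r_1,r_2\rangle$, by Lemma~\ref{lem:tits} for a single edge. Thus $W_B$ is the kernel of the retraction $W^\sigma\to\Delta$ which kills $r_0$ and $r_3$.

Let $M$ be the vector space over $\ZZ/2$ whose basis is the infinite set $\Delta/\langle r_2\rangle$. We define a homomorphism $W^\sigma\to M\rtimes\Delta$ which is the identity on $\Delta$, kills $r_3$, and sends $r_0$ to the basis vector $\langle r_2\rangle$. It respects the relations above and is surjective. The group $W_B$ is the inverse image of $M$, so it surjects onto $M$. Since $M$ is not finitely generated, neither is $W_B$.
\end{proof}

\section{Finiteness properties of cluster modular groups}\label{section4}

In this section, we realize a large family of groups by means of Theorem~\ref{thm:extension}. Two groups are called \emph{commensurable} if they have isomorphic subgroups of finite index.

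\subsection{Right-angled Artin groups}\label{section4.1}

Let $L$ be a finite simple graph with vertex set $V$. The \emph{right-angled Artin group} $R_L$ has generators $\gamma_v$ $(v\in V)$, subject to the relations $\gamma_u\gamma_v=\gamma_v\gamma_u$ for adjacent $u$ and $v$. Let $\ell_v\colon R_L\to\ZZ$ be the exponent sum of $\gamma_v$, and let $R_L^{\mathrm{ev}}$ be the subgroup of finite index on which all $\ell_v$ are even.

Let $U_L$ be the right-angled Coxeter group with generators $r_{v,a}$ $(v\in V,\ a\in\{0,1\})$, in which $r_{u,a}$ commutes with $r_{v,b}$ whenever $u$ and $v$ are adjacent. For a word in these generators, let $r_{v,a_1},\dots,r_{v,a_n}$ be its letters with first index $v$, read from left to right. We set
\begin{gather}\label{eq:tau}
\pi_v=n\bmod2,\qquad\tau_v=\sum_{k=1}^n(-1)^{a_k+k-1}.
\end{gather}
The defining relations do not change these numbers, so they are functions on $U_L$. Let $U_L^{\mathrm{ev}}$ be the subgroup on which all $\pi_v$ vanish. The following comparison is due to Davis and Januszkiewicz \cite{dj}. We recall its proof in order to keep track of $\tau_v$.

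\begin{Lemma}\label{lem:dj}
There is an isomorphism $U_L^{\mathrm{ev}}\cong R_L^{\mathrm{ev}}$ under which $\tau_v$ corresponds to $\ell_v$ for every $v\in V$.
\end{Lemma}

\begin{proof}
Let $\Theta=(\ZZ/2)^V$, with generators $\theta_v$. We form $X=U_L\rtimes\Theta$, where $\theta_v$ exchanges $r_{v,0}$ with $r_{v,1}$ and fixes the other generators. After eliminating $r_{v,1}=\theta_vr_{v,0}\theta_v$, the group $X$ is presented by the involutions $r_{v,0}$, $\theta_v$ and the relations
\begin{gather*}
[\theta_u,\theta_v]=[\theta_u,r_{v,0}]=1\quad(u\neq v),\qquad[r_{u,0},r_{v,0}]=1\quad(u,v\text{ adjacent}).
\end{gather*}
In the generators $\gamma_v=r_{v,0}\theta_v$ and $\theta_v$, this is a presentation of $R_L\rtimes\Theta$, where $\theta_v$ inverts $\gamma_v$ and fixes the other generators.

Consider the homomorphism $X\to\Theta\times\Theta$ with $r_{v,a}\mapsto(\theta_v,1)$ and $\theta_v\mapsto(1,\theta_v)$. The subgroup $U_L$ is the inverse image of the first factor, and $R_L$ is the inverse image of the diagonal. Hence the kernel equals both $U_L^{\mathrm{ev}}$ and $R_L^{\mathrm{ev}}$. Let $w$ belong to the kernel, and write $\ell_v(w)=2k$. The retraction $X\to\langle r_{v,0},\theta_v\rangle$ which kills the generators indexed by the other vertices sends $w$ to $\gamma_v^{2k}=(r_{v,0}r_{v,1})^k$. This retraction preserves $\tau_v$ on $U_L$, so \eqref{eq:tau} gives $\tau_v(w)=2k$.
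\end{proof}

\subsection{Realization as cluster modular groups}

We are ready to prove the main theorem.

\begin{Theorem}\label{thm:main}
Let $L$ be a finite simple graph with $n\geq1$ vertices, and let $\chi\colon R_L\to\ZZ^d$ be a homomorphism, where $d\geq0$. Then, there is a connected quiver with at most $17n+d+9$ vertices whose cluster modular group is commensurable with $\ker\chi$.
\end{Theorem}

\begin{proof}
Omitting some components of $\chi$ without changing its kernel, we may assume that $\chi_1,\dots,\chi_d$ are linearly independent. Let $V$ be the vertex set of $L$. For each $v\in V$, we add a new vertex $\hat v$ which is adjacent to all other vertices, old and new. This gives a graph $\hat L$ whose vertex set $\hat V$ has $2n$ elements, and $R_{\hat L}=R_L\times\ZZ^V$. We extend $\chi$ by zero on $\ZZ^V$, and we put
\begin{gather*}
\Lambda=\{\ell_v+\ell_{\hat v}\mid v\in V\}\cup\{\chi_1,\dots,\chi_d\}\subset\operatorname{Hom}(R_{\hat L},\ZZ).
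\end{gather*}
The set $\Lambda$ is linearly independent, and the projection to $R_L$ gives
\begin{gather}\label{eq:kernel}
\bigcap_{\lambda\in\Lambda}\ker\lambda\cong\ker\chi.
\end{gather}

Firstly, we construct the matrix $A$. Let $o$ be one more symbol, and set
\begin{gather*}
S=S'\sqcup S_o,\qquad S'=\hat V\times\{0,1\}\times\{1,-1\},\qquad S_o=\{o\}\times\{0,1\}\times\{1,-1\}.
\end{gather*}
Let $A$ be any skew-symmetric matrix whose nonzero entries have the absolute values listed in Table~\ref{table1}. The entries of absolute value $5$ form a perfect matching of $S$, and all other entries are divisible by $3$. Hence $A$ is invertible modulo $3$, and it is admissible. Its blocks on $S'$ and $S_o$ are admissible too, and accordingly $W=W'\times W_o$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|c|}
\hline
$i$&$j$&condition&$|a_{ij}|$\\
\hline
$(v,0,c)$&$(v,1,c)$&$v\in\hat V\cup\{o\}$&$5$\\
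\hline
$(v,0,c)$&$(v,1,-c)$&$v\in\hat V$&$3$\\
\hline
$(u,a,c)$&$(v,a',c')$&$u,v\in\hat V$ distinct and nonadjacent in $\hat L$&$3$\\
\hline
\end{tabular}
\caption{Nonzero entries of $A$.}\label{table1}
\end{table}

The map $\sigma(v,a,c)=(v,a,-c)$ is a folding. The fixed subgroup $(W')^\sigma$ is the group $U_{\hat L}$ of Section~\ref{section4.1}, with $r_{v,a}=s_{(v,a,1)}s_{(v,a,-1)}$. For $v\in\hat V$, we define an odd vector
\begin{gather*}
\nu^v=\sum_{a,c}(-1)^ac\,\ee_{(v,a,c)}.
\end{gather*}
Table~\ref{table1} gives
\begin{gather}\label{eq:K-odd}
K\big(\ee_{(v,a,1)}-\ee_{(v,a,-1)}\big)=2(-1)^a\nu^v.
\end{gather}
Indeed, the left hand side has entry $2c$ at $(v,a,c)$, entry $-(5-3)c$ at $(v,1-a,c)$, and entry $0$ elsewhere. By \eqref{eq:reflection} and \eqref{eq:K-odd}, we have
\begin{gather}\label{eq:sign}
r_{v,a}\nu^v=-\nu^v,\qquad r_{v,a}\nu^u=\nu^u\quad(u\neq v).
\end{gather}

Secondly, we construct the extension $B$. Let $Z=\Lambda\sqcup\{*\}$, and let the $Z\times Z$ block be zero. We set
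\begin{alignat*}{3}
&\pp^\lambda=\sum_{v\in\hat V}\lambda(\gamma_v)\nu^v,\qquad&&\qq^\lambda=0\qquad(\lambda\in\Lambda),&\\
&\pp^*=\sum_{a,c}c\,\ee_{(o,a,c)},\qquad&&\qq^*=\sum_{v\in\hat V}\sum_a\ee_{(v,a,1)}.&
\end{alignat*}
The quiver of $B$ has $8(2n+1)+(n+d+1)=17n+d+9$ vertices. It is connected, because $*$ is joined to every component of $D(A)$ and every $\pp^\lambda$ is nonzero. The vectors $\pp^z$ are odd and linearly independent. By Theorem~\ref{thm:extension}, the group $W_B$ is isomorphic to a subgroup of finite index in $\Gamma(B)$.

Thirdly, we show that $W_B\subset U^{\mathrm{ev}}_{\hat L}$. Let $w\in W_B$, so that $w$ fixes every $\pp^z$. The diagram on $S_o$ consists of two disjoint edges, and $\pp^*$ is positive on one of them and negative on the other. By Lemma~\ref{lem:tits} for each edge, the $W_o$-component of $w$ is trivial. Next, $w$ fixes $\nu^v+\nu^{\hat v}$ for each $v\in V$. The support of $\nu^{\hat v}$ is a connected component of the diagram, and $W$ preserves the decomposition of $\RR^S$ by components. Thus $w$ fixes $\nu^v$ for every $v\in\hat V$. By \eqref{eq:K-odd} and Lemma~\ref{lem:folding}(1), applied to $W'$, we get $w\in U_{\hat L}$. Then \eqref{eq:sign} shows that $\pi_v(w)=0$ for all $v\in\hat V$.

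Finally, we compute $B\cdot w$ for $w\in U_{\hat L}$. Since $\pp^*$ vanishes on $S'$, the vectors $\pp^*$ and $\qq^*$ never change, by Lemma~\ref{lem:final}. The vectors $\qq^\lambda$ and the entries $b_{\lambda\lambda'}$ remain zero, by Lemma~\ref{lem:folding}(2). By \eqref{eq:sign}, the vector $\pp^\lambda$ becomes
\begin{gather*}
\sum_{v\in\hat V}(-1)^{\pi_v(w)}\lambda(\gamma_v)\nu^v.
\end{gather*}
It remains to follow the entries $b_{\lambda*}$. When we pass from $B\cdot w$ to $B\cdot wr_{v,a}$, the contribution \eqref{eq:corner} of the index $(v,a,-1)$ is zero, and that of $(v,a,1)$ is $(-1)^{a+\pi_v(w)}\lambda(\gamma_v)$. Comparing with \eqref{eq:tau}, we see by induction on the length of $w$ that the $(\lambda,*)$ entry of $B\cdot w$ is $\sum_v\lambda(\gamma_v)\tau_v(w)$. Therefore,
\begin{gather*}
W_B=\bigg\{w\in U^{\mathrm{ev}}_{\hat L}\ \bigg|\ \sum_{v\in\hat V}\lambda(\gamma_v)\tau_v(w)=0\text{ for all }\lambda\in\Lambda\bigg\}.
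\end{gather*}
By Lemma~\ref{lem:dj}, this group is isomorphic to $R^{\mathrm{ev}}_{\hat L}\cap\bigcap_{\lambda\in\Lambda}\ker\lambda$. By \eqref{eq:kernel}, it is isomorphic to a subgroup of finite index in $\ker\chi$.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm:main}}

A group is of \emph{type $\mathrm{F}_k$} if it has a classifying space with finite $k$-skeleton. Thus $\mathrm{F}_1$ means finitely generated, and $\mathrm{F}_2$ means finitely presented. It is of \emph{type $\mathrm{FP}_k$} if the trivial module $\ZZ$ has a projective resolution which is finitely generated in degrees at most $k$, and of \emph{type $\mathrm{FP}_\infty$} if this holds for all $k$. Type $\mathrm{FP}_1$ is the same as $\mathrm{F}_1$. For $k\geq2$, type $\mathrm{F}_k$ is equivalent to $\mathrm{F}_2$ together with $\mathrm{FP}_k$. All these properties are invariant under commensurability.

\begin{Theorem}[\cite{bb}]\label{thm:bb}
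Let $L$ be the $1$-skeleton of a nonempty finite flag complex $\mathcal L$, and let $\chi\colon R_L\to\ZZ$ send every generator to $1$. Then, $\ker\chi$ is of type $\mathrm{FP}_{k+1}$ if and only if $\widetilde H_i(\mathcal L;\ZZ)=0$ for all $i\leq k$. It is finitely presented if and only if $\mathcal L$ is simply connected.
\end{Theorem}

By Theorems~\ref{thm:main} and~\ref{thm:bb}, we obtain the following corollary.

\begin{Corollary}\label{cor:finiteness}\quad
\begin{enumerate}
\item[$(1)$] For every $k\geq0$, there is a connected quiver with $34k+44$ vertices whose cluster modular group is of type $\mathrm{F}_k$ but not of type $\mathrm{FP}_{k+1}$, and hence not of type $\mathrm{F}_{k+1}$. In particular, some cluster modular group is finitely generated but not finitely presented.
\item[$(2)$] There is a connected quiver whose cluster modular group is of type $\mathrm{FP}_\infty$ but not finitely presented.
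\item[$(3)$] Every right-angled Artin group is commensurable with the cluster modular group of a connected quiver.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (1), let $\mathcal L$ be the boundary of the $(k+1)$-dimensional cross-polytope. It is a flag triangulation of the $k$-sphere with $2k+2$ vertices, and the construction in Theorem~\ref{thm:main} gives $17(2k+2)+10$ vertices. For (2), let $\mathcal L$ be the barycentric subdivision of a finite acyclic simplicial complex which is not simply connected, such as the Poincar\'e homology sphere with one open $3$-simplex removed. For (3), take $d=0$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{Remark}
We do not claim that the number $14$ in Theorem~\ref{thm:example} is minimal. Also, in all our examples every cluster variable has nonnegative $\kappa^0$-degree, by \eqref{eq:g-pair} and Lemma~\ref{lem:positive}. Hence no $\gg$-vector equals $-\ee_k$ with $k\in I$, and these quivers have no reddening sequences. Our results do not decide finite generation for the quivers which have one.
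\end{Remark}

\end{document}
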